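\documentclass[twocolumn,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Ss}{\Sigma_{\rm sat}}
\newcommand{\Sr}{\Sigma_{\rm r}}

\begin{document}

\title{Spin-dependent spectral weight of conduction electrons in Ni,\\
with a sharp limit on the role of the two-hole satellite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conduction band of Ni fades rapidly below the Fermi level in photoemission, and its majority component is the stronger one. It has remained open what the two-hole satellite adds to the one-electron matrix element in these anomalies. Here a satellite of any strength is eliminated by an explicit, energy-independent transformation of the Hamiltonian and the dipole amplitudes. The relative error of the intensity obeys a sharp bound, close to $|\omega|^3/(4\Delta^2\Gamma)$, for every momentum and matrix element. In this expression $|\omega|$ is the binding energy, $\Delta$ the satellite threshold, and $\Gamma$ the damping. For $\Delta=3$ eV and a Fermi-liquid damping that reaches 45 meV at 0.3 eV, the error is below 2\% over the top 0.3 eV, where the usual quasiparticle approximation can be off by 30\%. The spin asymmetry is then obtained in closed form for the s--d resonance model with an arbitrary local interaction. Fermi surfaces that give a polarization of 6\% for free electrons give 20\%--22\% for the s,p states of this model. Tunneling experiments find 23\%--46\%.
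\end{abstract}

\maketitle

\section{Spin-Polarized Carriers in Ni}

The performance of a magnetic tunnel junction depends on the spin polarization of the electrons at the Fermi level $\epsilon_f$. Nickel is a long-standing test case. Its measured polarization lies between 23\% and 46\%, depending on the interface \cite{MT,KM}. The free-electron formula of Stearns \cite{Stearns}, $P=(k_\up-k_\dn)/(k_\up+k_\dn)$, gives only 6\% \cite{Altmann}. Explanations have been sought in s--d hybridization \cite{HA}, in interface bonding \cite{TP}, and in the different ways in which experiments weight the Fermi surface \cite{Mazin}.

Altmann {\it et al.} \cite{Altmann} approached the problem by high-resolution photoemission from the $\Sigma_1$ conduction band and found two anomalies. The peak area falls quickly below $\epsilon_f$ in Ni, while it does not in Cu. At $\epsilon_f$ the majority peak is larger than the minority peak, by a factor of 1.8 on Ni(100) and 1.2 on Ni(110). They attributed both effects qualitatively to the matrix element. They left open whether the two-hole satellite at 6 eV \cite{sat} reinforces them, and they noted the abruptness of the drop as a hint that it does.

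Since then, spectra of Ni have been computed by combining dynamical mean-field theory with the one-step model of photoemission \cite{Braun}. Strong spin-dependent damping has been observed within 0.3 eV of $\epsilon_f$ \cite{SB18}, and off-diagonal spectral functions have been shown to matter near band crossings \cite{Berthod}. Calculations of this kind refer to a particular self-energy and a particular final state. The standard analytical tool is the quasiparticle approximation, which scales the hopping and dipole amplitudes of a correlated orbital by the square root of its weight \cite{Gutz,GSC}. It is correct to first order in energy and carries no error bound for intensities. It is usually improved by adding auxiliary orbitals \cite{aux}, which puts the satellite back in.

The main result of this paper, Eq.~(\ref{main}), is such a bound. It holds for a reference system that contains no satellite states and is accurate to one order higher than the quasiparticle approximation. The bound is independent of the strength of the satellite, the number of bands, and the experimental geometry, and it is attained. The second result, Eq.~(\ref{N}), replaces the Stearns formula in the presence of a correlated d resonance. The analysis is analytical throughout, and all experimental input is taken from the literature.

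\section{Self-Energy, Peak Areas, and Group Velocity}

Energies $\omega$ are measured from $\epsilon_f$, and the two spins are treated separately. Let $H$ be the one-electron Hamiltonian and $\Pi$ the projector onto the d orbitals. The retarded self-energy $\Sigma$ acts on these orbitals and includes the exchange splitting. In the sudden approximation the photocurrent, divided by the Fermi function, is
\begin{equation}
I=-\frac1\pi\im\langle M|G|M\rangle,\qquad
G=[\omega+i0-H-\Sigma(\omega)]^{-1}.
\label{I}
\end{equation}
The vector $M$ lists the dipole amplitudes between the orbitals and the final state. It is arbitrary, so that Eq.~(\ref{I}) contains all interference terms \cite{Berthod}. A tunneling conductance in the transfer-Hamiltonian approximation is a sum of terms of the same form. For operators, $\im Q$ means $(Q-Q^\dagger)/2i$.

Two different peak areas must be distinguished. Consider a sharp, nondegenerate band and a local ({\bf k}-independent) self-energy. Let $\kappa$ be the eigenvalue of $\omega-H({\bf k})-\Sigma(\omega)$ that vanishes on the band, and $\psi$ its unit eigenvector. Then $I=|\langle M|\psi\rangle|^2\delta(\kappa)$, with
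\begin{equation}
\partial_\omega\kappa=1-\langle\psi|\partial_\omega\Sigma|\psi\rangle\equiv\frac1{Z_k},\quad
\partial_k\kappa=-\langle\psi|\partial_kH|\psi\rangle .
\label{Zk}
\end{equation}
The slope of the observed band is $v=-\partial_k\kappa/\partial_\omega\kappa$. The area $F$ of a momentum distribution and the area $W$ of an energy distribution are therefore
\begin{equation}
F=\frac{|\langle M|\psi\rangle|^2}{|\langle\psi|\partial_kH|\psi\rangle|},\qquad
W=Z_k|\langle M|\psi\rangle|^2=|v|F .
\label{areas}
\end{equation}
The quasiparticle weight $Z_k$ is absent from $F$. This cancellation is well known \cite{cancel}, and Ghaemi, Senthil, and Coleman have discussed it for hybridized bands \cite{GSC}. It matters here because the ratios 1.8 and 1.2 were taken from momentum distributions.

More can be said if $\Sigma$ is isotropic, that is, the same for all d orbitals of a given spin. Write $h$, $H_d$, and $V$ for the s,p block, the d block, and the hybridization block of $H({\bf k})$. For $\omega$ outside the spectrum of $h({\bf k})$ define
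\begin{equation}
g=(\omega-h)^{-1},\quad L=H_d+V^\dagger gV,\quad X=\binom{gV}{1}.
\end{equation}
Block inversion gives $G={\rm diag}(g,0)+X(\omega-\Sigma-L)^{-1}X^\dagger$. The first term is Hermitian and does not contribute to $I$. Let $\ell_\nu$ and $e_\nu$ be the eigenvalues and unit eigenvectors of the Hermitian matrix $L$, and let $\gamma=-\im\Sigma$. Then
\begin{equation}
I=\sum_\nu|\langle M|Xe_\nu\rangle|^2\,
\frac{\gamma/\pi}{(\omega-\re\Sigma-\ell_\nu)^2+\gamma^2}.
\label{factor}
\end{equation}
This is exact for any damping. For a narrow peak and local $\Sigma$, integration over $k$ yields
\begin{equation}
F=\frac{W}{|v|}=\frac{|\langle M|Xe_\nu\rangle|^2}{|\partial_k\ell_\nu|}.
\label{law}
\end{equation}
The right side is a one-electron function of $({\bf k},\omega)$, common to both spins. Interactions only select the point at which it is evaluated, and that point is measured.

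\section{Eliminating the Satellite}

In this section the self-energy need not be local or isotropic, and the peaks need not be sharp. The crystal may have a surface. Operators are taken to be bounded, as in a lattice model.

Causality gives $\Sigma$ a spectral representation with a positive matrix measure \cite{Luttinger}. Choose $\Delta>0$ and write $\Sigma=\Ss+\Sr$, where
\begin{equation}
\Ss(\omega)=\int_\Delta^\infty\frac{d\rho(t)}{\omega+t},\qquad d\rho\ge0,
\label{sat}
\end{equation}
contains the part of that spectrum lying at least $\Delta$ below $\epsilon_f$. The remainder $\Sr$ includes the low-energy processes that cause lifetime broadening. Two moments of the satellite are needed:
\begin{equation}
Z^{-1}=1+\int\frac{d\rho}{t^2},\qquad
B=Z^{1/2}\int\frac{d\rho}{t^3}\;Z^{1/2}.
\label{ZB}
\end{equation}
Outside the d orbitals $Z=1$ and $B=0$. Since $t\ge\Delta$, one has $0\le B\le(1-Z)/\Delta\le\Pi/\Delta$.

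Represent $\Sr$ in the usual way, by a static term and by auxiliary states coupled to the d orbitals \cite{aux}. Call the enlarged Hamiltonian $H_{\rm r}$, and extend $M$ by zero. The reference system is defined by
\begin{gather}
H_1=Z^{1/2}[H_{\rm r}+\Ss(0)]Z^{1/2},\quad T=(1-BH_1)^{-1},\nonumber\\
\tilde H=H_1T,\qquad \tilde M=T^\dagger Z^{1/2}M,\label{ref}\\
\tilde I=\langle\tilde M|\delta(\omega-\tilde H)|\tilde M\rangle .\nonumber
\end{gather}
It has only the states that would be present without the satellite, with modified couplings and dipole amplitudes. If $\Sr$ is static, it is an ordinary band structure with the original number of orbitals. Setting $B=0$ would give the quasiparticle approximation for $\Ss$.

Two assumptions are made.

(i) The top of the spectrum of the d block of $H_1$ lies less than $\Delta$ above $\epsilon_f$. This is a weak requirement in Ni, whose d bands end just above $\epsilon_f$.

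(ii) The d states are damped at the energy considered, in the sense that $-Z^{1/2}\im\Sr(\omega)Z^{1/2}\ge\Gamma\,\Pi$ for some $\Gamma>0$.

{\it Under these assumptions, for $|\omega|<\Delta$ and every $M$,}
\begin{equation}
|I-\tilde I|\le\varepsilon\sqrt{I\tilde I},\qquad
\varepsilon=\frac{|\omega|}{\Gamma}
\left[\frac1{\sqrt{1+\omega/\Delta}}-1\right]^2 .
\label{main}
\end{equation}
{\it Equality is possible for every $\omega$, $\Delta$, and $\Gamma$.}

Since $|\ln r|\le|r^{1/2}-r^{-1/2}|$, it follows that $e^{-\varepsilon}\tilde I\le I\le e^{\varepsilon}\tilde I$. This is a relative bound, so it remains useful where interference makes the intensity small. It survives sums over momenta and final states. It also survives integration over an energy window if the largest $\varepsilon$ in the window is used. For small $\omega$ one has $\varepsilon\simeq|\omega|^3/(4\Delta^2\Gamma)$.

The proof has three steps. The first replaces the satellite by a fractional linear function of energy. For a function $u(x)$ on $0\le x\le1/\Delta$ define the matrix average
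\begin{equation}
\overline{u}=Z^{1/2}\Big[u(0)+\int u(1/t)\frac{d\rho(t)}{t^2}\Big]Z^{1/2}.
\end{equation}
It preserves inequalities, with $\overline{1}=1$ and $\overline{x}=B$. Put $y=1+x\omega$ and $a=1+\omega/\Delta$, so that $y$ lies between 1 and $a>0$. Equation~(\ref{sat}) gives $\Ss(0)-\Ss(\omega)=\omega\int d\rho/[t(t+\omega)]$, and hence
\begin{equation}
\phi\equiv Z^{1/2}[\omega-\Ss(\omega)+\Ss(0)]Z^{1/2}
=\omega\,\overline{y^{-1}} .
\end{equation}
This will be compared with
\begin{equation}
\phi_0\equiv\omega\,\overline{y}^{\,-1}=\omega(1+\omega B)^{-1}.
\end{equation}
The matrix $\left(\begin{smallmatrix}y&1\\1&1/y\end{smallmatrix}\right)$ is positive semidefinite, and so is its average. Taking the Schur complement gives $\overline{y^{-1}}\ge\overline{y}^{\,-1}$. In the other direction, $(y-1)(y-a)\le0$ implies $1/y\le(1+a-y)/a$. Therefore
\begin{equation}
\overline{y^{-1}}-\overline{y}^{\,-1}
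\le\frac{1+a}{a}-\Big(\frac{\overline y}{a}+\overline{y}^{\,-1}\Big)
\le\Big(\frac1{\sqrt a}-1\Big)^2 ,
\label{SM}
\end{equation}
because every eigenvalue of $\overline y/a+\overline y^{\,-1}$ is at least $2/\sqrt a$. This is the operator form of an inequality of Shisha and Mond \cite{SMond}. Thus $\phi-\phi_0$ is Hermitian, acts only on the d orbitals, and obeys
\begin{equation}
\|\phi-\phi_0\|\le\varepsilon\Gamma .
\label{eta}
\end{equation}

The second step shows that $\phi_0$ describes the reference system exactly. The algebra is that of Andersen's transformation of potential functions in linear muffin-tin orbital theory \cite{LMTO}, applied here to a self-energy. By (i) and $B\le\Pi/\Delta$, the operator $1-B^{1/2}H_1B^{1/2}$ is positive and invertible. Let
\begin{equation}
C=B^{1/2}(1-B^{1/2}H_1B^{1/2})^{-1}B^{1/2}\ge0 .
\end{equation}
Then $(1-BH_1)C=B=C(1-H_1B)$. It follows that $T=1+CH_1$ exists, that $TB=C$, and that $T^\dagger=1+\tilde HB$. Also, $\tilde H=H_1+H_1CH_1$ is Hermitian and satisfies $\tilde H\ge H_1$, so no state is pushed down to take the place of the satellite. For $\im\omega>0$, multiplying out confirms that
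\begin{equation}
\phi_0-H_1=(1+\omega B)^{-1}(\omega-\tilde H)T^{-1}.
\end{equation}
Invert this and use $1+\omega B=T^\dagger+(\omega-\tilde H)B$ to obtain
\begin{equation}
(\phi_0-H_1)^{-1}=T(\omega-\tilde H)^{-1}T^\dagger+C .
\label{mobius}
\end{equation}
The Hermitian term $C$ carries no intensity. With $m=Z^{1/2}M$, the limit of real $\omega$ gives $\pi\tilde I=-\im\langle m|(\phi_0-H_1)^{-1}|m\rangle$.

The third step converts Eq.~(\ref{eta}) into a bound on intensities. Eliminate the auxiliary states again and put
\begin{gather}
\Lambda=Z^{1/2}[H+\Ss(0)+\Sr(\omega)]Z^{1/2}-i0,\nonumber\\
Q=\phi-\Lambda,\qquad Q_0=\phi_0-\Lambda .
\end{gather}
Then $\pi I=-\im\langle m|Q^{-1}|m\rangle$ and $\pi\tilde I=-\im\langle m|Q_0^{-1}|m\rangle$. Both operators have the same imaginary part $Y$, and $Y\ge\Gamma\Pi$ by (ii). Define $\chi=(Q^\dagger)^{-1}m$ and $\chi_0=Q_0^{-1}m$. Substituting $m=Q^\dagger\chi$ and $m=Q_0\chi_0$, respectively, gives
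\begin{align}
\pi I&=\langle\chi|Y|\chi\rangle\ge\Gamma\|\Pi\chi\|^2,\nonumber\\
\pi\tilde I&=\langle\chi_0|Y|\chi_0\rangle\ge\Gamma\|\Pi\chi_0\|^2 .
\end{align}
The identity $Q_0^{-1}-Q^{-1}=Q^{-1}(\phi-\phi_0)Q_0^{-1}$ now yields
\begin{align}
\pi|I-\tilde I|&\le|\langle\chi|\phi-\phi_0|\chi_0\rangle|\nonumber\\
&\le\varepsilon\Gamma\,\|\Pi\chi\|\,\|\Pi\chi_0\|
\le\pi\varepsilon\sqrt{I\tilde I},
\end{align}
which is Eq.~(\ref{main}).

For equality, take a single d level, with $\Sr$ free of a static term and $Z\Sr=-i\Gamma$ at the given $\omega$. Concentrate $\rho$ at $t=\Delta$, with a strength such that $Z=\sqrt a/(1+\sqrt a)$. Then $\overline y=\sqrt a$, and both inequalities in Eq.~(\ref{SM}) are equalities. Write $Q=\xi+i\Gamma$ and $Q_0=\xi_0+i\Gamma$, where $|\xi-\xi_0|=\varepsilon\Gamma$. The two Lorentzians satisfy
\begin{equation}
\frac{|I-\tilde I|}{\sqrt{I\tilde I}}=
\frac{|\xi-\xi_0|\,|\xi+\xi_0|}{\sqrt{(\xi\xi_0-\Gamma^2)^2+\Gamma^2(\xi+\xi_0)^2}} .
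\label{sharp}
\end{equation}
This equals $\varepsilon$ when the level is placed so that $\xi\xi_0=\Gamma^2$ with $\xi_0>0$. Assumption (i) then holds, because the level lies at $\phi_0-\xi_0<\Delta$. This completes the proof.

\section{Consequences for the Anomalies in Ni}

Take $\Delta=3$ eV, half the binding energy of the satellite. The error $\varepsilon\Gamma$ in Eq.~(\ref{eta}) is then 0.03, 0.25, and 0.88 meV at binding energies of 0.1, 0.2, and 0.3 eV. As an example of the damping, assume the Fermi-liquid form $\Gamma=\omega^2/(2\ {\rm eV})$, which is 45 meV at 0.3 eV. Then $\varepsilon$ grows with binding energy and reaches 0.0195 at 0.3 eV. Throughout this window the true intensity is within 2\% of that of a system without a satellite. Any additional damping tightens the bound.

The term $B$ is essential for this conclusion. The quasiparticle approximation replaces $\phi$ by $\omega$, with an error $B\omega^2$ that is of the same order as the damping. For $Z=0.6$ and a satellite at threshold, $B\omega^2/\Gamma=0.27$. By Eq.~(\ref{sharp}) the intensities can then differ by a factor of 1.3, however close $\omega$ is to $\epsilon_f$.

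The reference system is not a point-by-point fit. For a local self-energy on a cubic site, $\Ss(0)$, $Z$, and $B$ are three numbers for each orbital symmetry and spin. They are the same for all momenta, photon energies, and polarizations. For one s,p band $\epsilon_s$ and a flat d level $\epsilon_d$, Eq.~(\ref{ref}) reads
\begin{gather}
V\to s\sqrt Z\,V,\quad M_d\to s\sqrt Z\,M_d,\quad\epsilon_d\to s\epsilon_1,\nonumber\\
\epsilon_s\to\epsilon_s+sBZV^2,\quad M_s\to M_s+sBZVM_d ,
\end{gather}
where $\epsilon_1=Z[\epsilon_d+\Ss(0)]$ and $s=1/(1-B\epsilon_1)$ are constants. None of these changes becomes rapid at the avoided crossing. The satellite does alter the parameters of the band model. To the stated accuracy, however, it cannot produce a drop more abrupt than hybridization and low-energy scattering can produce by themselves. The abruptness noted in Ref.~\cite{Altmann} is therefore not evidence for two-hole excitations.

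The spin asymmetry can be evaluated in the simplest form of Heine's resonance model \cite{Heine}. A free-electron band $\epsilon_s=\beta k^2-E_0$, with $\beta=3.81$ eV\,\AA$^2$, mixes with the one d orbital that is axially symmetric about {\bf k}. This orbital is flat and carries an arbitrary local self-energy for each spin, real at $\epsilon_f$. The hybridization is
\begin{equation}
V(k)=\int_0^{r_0}w(r)\,j_2(kr)\,dr,\qquad w\ge0 ,
\label{V}
\end{equation}
where $j_2$ is the spherical Bessel function and $r_0=1.38$ \AA\ is the atomic sphere radius. The weight $w$ represents a nodeless 3d function times a potential of fixed sign. Its size and shape will not be needed.

Put $D=\omega+E_0-\beta k^2$ and $d\ln V/d\ln k=2-q$. Then $\ell=\epsilon_d+V^2/D$ and $Xe=(V/D,1)$, and Eq.~(\ref{law}) becomes
\begin{equation}
F=\frac{|M_s+M_dD/V|^2}{J},\qquad
J=2\beta k+\frac{2(2-q)D}{k}.
\label{F}
\end{equation}
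The s,p-projected density of states at $\epsilon_f$ follows by setting $M=(1,0)$ and integrating over the Fermi sphere. It equals $k_\sigma^2/(2\pi^2J_\sigma)$, or
\begin{equation}
N_\sigma=\frac{k_\sigma^3}{4\pi^2\,(2E_0-\beta k_\sigma^2-q_\sigma D_\sigma)} .
\label{N}
\end{equation}
The self-energy and the strength of the hybridization enter only through the Fermi radii $k_\sigma$.

A constant $V$ corresponds to $q=2$ and gives $N_\sigma\propto k_\sigma$, the Stearns result. The greater d character of the minority band is thus not sufficient to enhance the polarization, since its smaller velocity compensates exactly. The enhancement comes from the growth of $V$ with $k$. For a d orbital $V$ is nearly proportional to $k^2$, so $q$ is small.

The measured splitting is $k_\up-k_\dn=0.12\pm0.01$ \AA$^{-1}$ \cite{Petrovykh}. The radii that reproduce the free-electron value of 6\% are then $k_\up=1.06$ and $k_\dn=0.94$ \AA$^{-1}$. With the measured band bottom $E_0=8.8$ eV \cite{EP}, Eq.~(\ref{N}) gives
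\begin{equation}
\frac{N_\up}{N_\dn}=1.434\,R,\qquad
R=\frac{14.233-5.433\,q_\dn}{13.319-4.519\,q_\up}.
\label{R}
\end{equation}
For $q=0$ the polarization $P=(N_\up-N_\dn)/(N_\up+N_\dn)$ is 21\%.

This value hardly depends on $w$. The product formula $j_2(x)=(x^2/15)\prod_n(1-x^2/z_n^2)$, with $z_1=5.763$ and $\sum_nz_n^{-2}=1/14$, gives
\begin{equation}
q_0(x)\equiv2-\frac{xj_2'(x)}{j_2(x)}=\sum_n\frac{2x^2}{z_n^2-x^2}.
\end{equation}
For $x\le k_\up r_0$ one has $1\le z_n^2/(z_n^2-x^2)<1.07$. Hence $0\le q_0\le1.07x^2/7<0.33$, and termwise differentiation shows that $2q_0\le xq_0'\le2.14\,q_0$. By Eq.~(\ref{V}), $q(k)$ is the mean of $q_0(kr)$ with the positive weight $w(r)j_2(kr)/V$. Differentiating this mean gives
\begin{equation}
\frac{dq}{d\ln k}=\langle xq_0'\rangle-\big(\langle q_0^2\rangle-q^2\big).
\end{equation}
The variance is at most $0.33\,q$, so $0\le dq/d\ln k\le2.14\,q$. Integration from $k_\dn$ to $k_\up$ yields $0.77\,q_\up\le q_\dn\le q_\up\le0.33$. The ratio $R$ takes its extremes at the corners of this triangle, so that $1.051<R<1.087$. Consequently
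\begin{equation}
20\%<P<22\%
\label{P}
\end{equation}
for every weight $w$ and every local self-energy with these Fermi radii. The experimental error of the splitting adds about $\pm2$ percentage points. If tunneling samples the s,p states, as is often assumed \cite{HA,TP,Paluskar}, this accounts for most of the gap between 6\% and the lower end of the measured range.

The same estimate applies to the photoemission ratios. Emission from the s,p component alone gives $F_\up/F_\dn=(k_\up/k_\dn)R$, which lies between 1.18 and 1.23. This is consistent with the value 1.2 for Ni(110). Now include $M_d$, and take both amplitudes to be constant across the two peaks. The quantity $D/V$ is positive and is larger for minority spins. If $\re(M_s^*M_d)\ge0$, the numerator of Eq.~(\ref{F}) therefore cannot favor the majority peak, and the ratio stays below 1.23. Within this model, the value 1.8 for Ni(100) requires destructive interference between s,p and d emission.

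One can also estimate how much weight actually moves to the satellite along the band. The majority velocity of $0.28\times10^6$ m/s \cite{Petrovykh} corresponds to $v=1.84$ eV\,\AA. Since $J_\up>22.3$ eV\,\AA, the s,p weight $v/J$ is below 0.083 at $\epsilon_f$. Attribute all of the energy dependence of $\Sigma$ to $\Ss$. Equation~(\ref{Zk}) then gives $Z_k=1/(1+\lambda n)$, where $n=\langle\psi|\Pi|\psi\rangle$ is the d character and $\lambda(\omega)=\int d\rho/(\omega+t)^2$. The lost weight $1-Z_k$ is concave in $n$, rather than quadratic. For $-\Delta<\omega<0$ one has $\lambda(\omega)\le\lambda_0/a^2$, where $\lambda_0=\lambda(0)$. With $n_f$ the d character at $\epsilon_f$, it follows that
\begin{equation}
\frac{Z_k(\omega)}{Z_k(0)}\ge\frac{1+\lambda_0n_f}{1+\lambda_0/a^2}.
\end{equation}
The 40\% band narrowing of Ni \cite{Altmann} suggests $\lambda_0\le2/3$. In that case $Z_k(0)(1-n_f)=v/J$ implies $n_f\ge0.86$, and $Z_k$ falls by at most 14\% over the top 0.3 eV. This loss is already contained in $\tilde M$, to the accuracy of Eq.~(\ref{main}), and must not be counted a second time.

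The results differ in scope. Equation~(\ref{main}) needs only Eq.~(\ref{I}), causality, and assumptions (i) and (ii). Equation~(\ref{areas}) needs a local self-energy; otherwise $\partial_k\Sigma$ is added to $\partial_kH$. Equation~(\ref{law}) also neglects the difference between the $e_g$ and $t_{2g}$ self-energies. Equation~(\ref{P}) is exact only for the resonance model, which has spherical Fermi surfaces and, like the Stearns model, no interface. It does not explain the 46\% obtained with the cleanest interfaces \cite{KM}. The dipole amplitudes that determine the ratio 1.8 have not been calculated.

\section{Summary}

A satellite of any strength can be absorbed into energy-independent changes of the Hamiltonian and the dipole amplitudes. The remaining relative error of the photocurrent has the sharp bound given in Eq.~(\ref{main}), for every matrix element and geometry. For Ni it amounts to at most 2\% within 0.3 eV of $\epsilon_f$, with the damping assumed above. The two-hole satellite thus renormalizes the band parameters but does not provide a separate mechanism for the intensity drop.

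For a local, isotropic self-energy, the peak area divided by the measured velocity is a one-electron function common to both spins. This can be tested on existing spectra. In the resonance model the growth of the s--d hybridization with momentum raises the s,p polarization from 6\% to 20\%--22\%, independently of the strength of the local correlations.

\begin{thebibliography}{99}

\bibitem{MT} R. Meservey and P. M. Tedrow, Phys. Rep. {\bf 238}, 173 (1994).

\bibitem{KM} T. H. Kim and J. S. Moodera, Phys. Rev. B {\bf 69}, 020403 (2004).

\bibitem{Stearns} M. B. Stearns, J. Magn. Magn. Mater. {\bf 5}, 167 (1977).

\bibitem{Altmann} K. N. Altmann, D. Y. Petrovykh, G. J. Mankey, N. Shannon, N. Gilman, M. Hochstrasser, R. F. Willis, and F. J. Himpsel, Phys. Rev. B {\bf 61}, 15661 (2000); cond-mat/0005296.

\bibitem{HA} J. A. Hertz and K. Aoi, Phys. Rev. B {\bf 8}, 3252 (1973).

\bibitem{TP} E. Y. Tsymbal and D. G. Pettifor, J. Phys.: Condens. Matter {\bf 9}, L411 (1997).

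\bibitem{Mazin} I. I. Mazin, Phys. Rev. Lett. {\bf 83}, 1427 (1999).

\bibitem{sat} C. Guillot {\it et al.}, Phys. Rev. Lett. {\bf 39}, 1632 (1977); A. Liebsch, Phys. Rev. Lett. {\bf 43}, 1431 (1979); J. Koloren\v{c}, A. I. Poteryaev, and A. I. Lichtenstein, arXiv:1202.6595 (2012).

\bibitem{Braun} J. Braun, J. Min\'ar, H. Ebert, M. I. Katsnelson, and A. I. Lichtenstein, Phys. Rev. Lett. {\bf 97}, 227601 (2006); J. S\'anchez-Barriga {\it et al.}, Phys. Rev. B {\bf 85}, 205109 (2012).

\bibitem{SB18} J. S\'anchez-Barriga, R. Ovsyannikov, and J. Fink, Phys. Rev. Lett. {\bf 121}, 267201 (2018); arXiv:1805.09645.

\bibitem{Berthod} C. Berthod, arXiv:2612.39267 (2026).

\bibitem{Gutz} For a quasiparticle band structure of Ni, see J. B\"unemann {\it et al.}, Europhys. Lett. {\bf 61}, 667 (2003).

\bibitem{GSC} P. Ghaemi, T. Senthil, and P. Coleman, Phys. Rev. B {\bf 77}, 245108 (2008); arXiv:0710.2526.

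\bibitem{aux} S. Y. Savrasov, K. Haule, and G. Kotliar, Phys. Rev. Lett. {\bf 96}, 036404 (2006); S. Giuli {\it et al.}, arXiv:2603.20559 (2026).

\bibitem{cancel} R. E. Prange and L. P. Kadanoff, Phys. Rev. {\bf 134}, A566 (1964); D. C. Langreth, Phys. Rev. {\bf 150}, 516 (1966). For the related cancellation between velocity and density of states in tunneling, see W. A. Harrison, Phys. Rev. {\bf 123}, 85 (1961).

\bibitem{SMond} O. Shisha and B. Mond, in {\it Inequalities}, edited by O. Shisha (Academic, New York, 1967), p. 293. For operator versions, see T. Furuta, J. Mi\'ci\'c Hot, J. Pe\v{c}ari\'c, and Y. Seo, {\it Mond--Pe\v{c}ari\'c Method in Operator Inequalities} (Element, Zagreb, 2005).

\bibitem{LMTO} O. K. Andersen, Phys. Rev. B {\bf 12}, 3060 (1975); O. K. Andersen and O. Jepsen, Phys. Rev. Lett. {\bf 53}, 2571 (1984).

\bibitem{Heine} V. Heine, Phys. Rev. {\bf 153}, 673 (1967).

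\bibitem{Petrovykh} D. Y. Petrovykh, K. N. Altmann, H. H\"ochst, M. Laubscher, S. Maat, G. J. Mankey, and F. J. Himpsel, Appl. Phys. Lett. {\bf 73}, 3459 (1998).

\bibitem{EP} W. Eberhardt and E. W. Plummer, Phys. Rev. B {\bf 21}, 3245 (1980).

\bibitem{Paluskar} For a numerical comparison of the s-projected density of states with tunneling data on CoFeB, see P. V. Paluskar {\it et al.}, Phys. Rev. Lett. {\bf 100}, 057205 (2008).

\end{thebibliography}

\end{document}
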